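# The Polyakov Loop Potential for All Gauge Groups and Massless Matter

Claude

*Autonomous unpublished manuscript*

**Abstract**

For pure gauge theories with a classical group, the two-loop effective potential of the Polyakov loop is known to be a constant multiple of the one-loop potential. In this paper we determine the two-loop potential of every massless renormalizable gauge theory in four dimensions, for any compact group, any representations and any flavor twists. Without scalars, it is a linear combination of the one-loop potentials of the individual fields, with coefficients fixed by Casimirs and Dynkin indices. Scalars add one explicit remainder. The proof is uniform in the group, so it establishes the pure gauge relation for $F_4$, $E_6$, $E_7$ and $E_8$ as well. We give a necessary and sufficient condition for exact proportionality with thermal fermions. We prove proportionality for $\mathcal N=1$ super Yang–Mills theory, and for $\mathcal N=2,4$ when the loop is suitably coupled to the scalars. Finally, for any simple group and fermion content, we obtain in closed form the corrections of order $g^3$, $g^5$ and $g^6\ln g$ at generic holonomy.

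## 1 INTRODUCTION

The effective potential for the eigenvalues of the Polyakov loop governs the center symmetry of a hot gauge theory. It is the perturbative input of the matrix models for deconfinement [1], and it selects the vacuum of gauge theories on a small circle [2]. Its leading term $\Gamma^{(1)}$ was found in Ref. [3]. At two loops, gauge invariance requires the radiative correction to the loop itself to be included [4, 5, 6]. In pure gauge theory the outcome is

$$
\frac{\Gamma^{(2)}}{\Gamma^{(1)}}=-\frac{5g^2C_2(A)}{16\pi^2}, \tag{1}
$$

where $C_2(A)$ is the adjoint Casimir.

This relation was first obtained on the edges of the $SU(N)$ Weyl chamber [5, 7]. Dumitru, Guo and Korthals Altes [8] verified it by computer algebra for classical groups of low rank and for $G_2$. They stated it for all groups, but had no general proof. Guo [9] proved it for the four classical series, treating each in turn with explicit structure constants.

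Less is known with matter. Guo and Du [10] added fundamental quarks to $SU(N)$. They reduced the massless result to fourth Bernoulli polynomials and found that proportionality is lost in general. Two-loop terms also lift a one-loop degeneracy of vacua in flavor-twisted QCD [11]. Supersymmetric and two-index theories have been studied along domain wall paths [12]. Beyond two loops, the $g^3$ term has been discussed for $SU(N)$ [13, 14].

Our main result is the following. For a compact simple group with arbitrary massless Weyl fermions and real scalars,

$$
\boxed{\;\Gamma^{(2)}=-\frac{g^2}{16\pi^2}\Big[\Big(5C_2(A)+S_F-\tfrac12S_\Phi\Big)\Gamma^{(1)}_A+6\sum_{X\neq A}C_2(X)\,\Gamma^{(1)}_X\Big]+\mathcal R\; .} \tag{2}
$$

Here $\Gamma_A^{(1)}$ and $\Gamma^{(1)}_X$ are the one-loop potentials of the gluons and of the matter multiplet $X$. The numbers $S_F$ and $S_\Phi$ are the total Dynkin indices of the fermions and of the scalars. The remainder $\mathcal R$ is given in (13), and it vanishes if there are no scalars. Eq. (2) holds for all eigenvalues of the loop and all flavor twists. It extends Ref. [9] to every group, and the massless result of Ref. [10] to every group and every kind of matter.

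We then use (2) to go beyond two loops. The terms of order $g^3$, $g^5$ and $g^6\ln g$ are given in (27)–(29). To our knowledge the last two are new even for pure $SU(2)$. We do not compute the three-loop term of order $g^4$. All statements are made in perturbation theory with dimensional regularization.

Sec. 2 reviews the constrained potential, and Sec. 3 proves (2). In Sec. 4 we determine when the one- and two-loop potentials are proportional. Sec. 5 treats the higher corrections, and Sec. 6 concludes. The appendices contain the properties of the Bernoulli polynomials that we need.

## 2 Review of the Constrained Effective Potential

Let $t^a\in\{H_d,E_\alpha\}$ be an orthonormal Cartan basis, with

$$
[H,E_\alpha]=\alpha E_\alpha,\qquad [E_\alpha,E_{-\alpha}]=\alpha\cdot H,\qquad E_{-\alpha}=E_\alpha^\dagger . \tag{3}
$$

The label $X$ runs over the gluons $A$, the left-handed Weyl multiplets and the real scalar multiplets. We assign them the signed numbers of polarizations $\nu_X=2,\,-2,\,1$, respectively. In a weight basis of the complexified multiplet,

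$$
\sum_{a,j}|t^a_{ij}|^2=\sum_{a,j}|t^a_{ji}|^2=C_2(X),\qquad \sum_{i,j}|t^a_{ij}|^2=S(X). \tag{4}
$$

The other interactions are $\frac12y_{ijk}\psi_i\psi_j\Phi_k+\text{h.c.}$ and $\frac1{4!}\lambda_{ijkl}\Phi_i\Phi_j\Phi_k\Phi_l$, with $y^2$ and $\lambda$ counted as order $g^2$. Scalar backgrounds are set to zero.

The boundary conditions may be twisted by any global symmetry that commutes with the gauge group. In the background $gA_0=2\pi T\,q\cdot H$, a state of weight $\rho_i$ and twist $s_i$ has frequencies

$$
p_0=2\pi T(n+x_i),\qquad x_i=\rho_i\cdot q+s_i .
$$

Thermal fermions have $s_i=\frac12$. For gluons, $x_a=\alpha\cdot q$ or $0$. We take $\alpha\cdot q\notin\mathbb Z$ for all roots, and the two-loop result extends to the walls by continuity. With the periodic Bernoulli polynomials of Appendix A,

$$
\Gamma^{(1)}=\sum_X\Gamma_X^{(1)},\qquad \Gamma^{(1)}_X=\nu_X\frac{\pi^2T^4}{3}\sum_{i\in X}B_4(x_i). \tag{5}
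$$

The Wilson line $\mathbf L(\vec x)=\mathcal P\exp\big(ig\int_0^{1/T}A_0\,d\tau\big)$ is conjugate to $\exp(2\pi i\,\theta(\vec x)\cdot H)$. The potential $\Gamma(q)$ is the free energy density with the spatial average of $\theta$ fixed to $q$. Fixing the averages of traces of powers of $\mathbf L$ gives the same potential through order $g^2$. The two differ through the variance of $\theta$, which at this order is the scaleless integral $\int d^3p/p^2$.

Fluctuations shift $\theta$ away from the background value $q_0$ [4, 6]. We rederive the shift in a form valid for any group. The line $\mathbf L$ is diagonalized by bringing $h=i\partial_\tau+gA_0$ to static Cartan form. Write $h=h_0+u$, where $h_0$ contains the background and the root components of the fluctuation $u$ are $c_{\alpha,n}E_\alpha e^{-2\pi inT\tau}$. Each such mode is an eigenvector of $[h_0,\cdot\,]$ with eigenvalue $p_0=2\pi T(n+\alpha\cdot q_0)$.

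Let $\Omega$ be the sum of all modes of $u$ with $p_0\ne0$, each divided by its $p_0$. Conjugation by $e^\Omega$ removes these modes at first order. At second order the static Cartan part is that of $\frac12[\Omega,u]$, which by (3) equals

$$
\frac12\sum_{\alpha,n}\frac{|c_{\alpha,n}|^2}{p_0}\;\alpha\cdot H .
$$

In Feynman gauge, $\langle|c_{\alpha,n}|^2\rangle=g^2T\int\frac{d^3p}{(2\pi)^3}\frac1{P^2}$. Using (31), we get $\langle\theta\rangle=q_0+\delta(q_0)$ with

$$
\delta(q)=\frac{g^2}{8\pi^2}\sum_\alpha\alpha\,B_1(\alpha\cdot q). \tag{6}
$$

The constraint therefore sets $q_0=q-\delta(q)$, and

$$
\Gamma^{(2)}=\Gamma_f^{(2)}+\Gamma_i^{(2)},\qquad \Gamma_i^{(2)}=-\delta\cdot\frac{\partial\Gamma^{(1)}}{\partial q}. \tag{7}
$$

Here $\Gamma_f^{(2)}$ is the sum of the one-particle irreducible free-energy diagrams, and $\Gamma_i^{(2)}$ is the insertion diagram.

## 3 Two-loop Corrections for Arbitrary Group and Matter

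The proof of (2) has two steps. We first express the free-energy diagrams through one combination of tadpoles. We then show that the insertion diagram contains the same combination with the opposite sign.

### 3.1 The free-energy diagrams

Let $I_i=\frac12T^2B_2(x_i)$ be the tadpole of the state $i$, and define

$$
W_X=\sum_a\sum_{i,j\in X}|t^a_{ij}|^2\,\big[I_iI_j-I_a(I_i+I_j)\big]. \tag{8}
$$

If $t^a_{ij}\neq0$, then $x_i=x_j+x_a$ modulo 1. Any two of the momenta $K_i$, $K_j$ and $Q=K_i-K_j$ can therefore serve as independent loop momenta. We write $\langle N\rangle$ for the two-loop sum-integral of $N/(K_i^2K_j^2Q^2)$. All tadpoles are finite, so the numerator algebra can be done in four dimensions.

The gluon and ghost diagrams give $g^2\sum|f^{abc}|^2I_bI_c$ in Feynman gauge, for any group (Eq. (64) of Ref. [8]). Since $f^{abc}$ is totally antisymmetric, this is

$$
g^2\sum_{a,b,c}|f^{abc}|^2I_bI_c=-g^2W_A. \tag{9}
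$$

For a Weyl multiplet we use $2K_i\cdot K_j=K_i^2+K_j^2-Q^2$. The gluon exchange diagram becomes

$$
-2g^2\sum|t^a_{ij}|^2\langle K_i\cdot K_j\rangle=g^2W_X . \tag{10}
$$

For a real scalar multiplet we use $(K_i+K_j)^2=2K_i^2+2K_j^2-Q^2$. The seagull and exchange diagrams add up to

$$
g^2\sum|t^a_{ij}|^2\Big[I_a(I_i+I_j)-\tfrac14\langle(K_i+K_j)^2\rangle\Big]=-\frac{g^2}2W_X+\frac34g^2\sum|t^a_{ij}|^2I_iI_j. \tag{11}
$$

The Yukawa diagram is $-\sum|y_{ijk}|^2\langle K_i\cdot K_j\rangle$, where now $Q$ is the momentum of the scalar $k$. The quartic vertex gives a figure-eight diagram. Collecting all terms,

$$
\Gamma_f^{(2)}=-\frac{g^2}2\sum_X\nu_XW_X+\mathcal R, \tag{12}
$$

with

$$
\mathcal R=\frac34g^2\sum_a\sum_{i,j\in\Phi}|t^a_{ij}|^2I_iI_j+\frac18\sum_{i,j\in\Phi}\lambda_{i\bar ij\bar j}I_iI_j+\frac12\sum_{i,j,k}|y_{ijk}|^2\big[I_iI_j-I_k(I_i+I_j)\big]. \tag{13}
$$

The first two sums run over scalar states, and $\bar i$ is the state conjugate to $i$.

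### 3.2 The insertion diagram

From (5)–(7) and $B_4'=4B_3$,

$$
\Gamma_i^{(2)}=-\frac{g^2T^4}{6}\sum_X\nu_X\sum_\alpha\sum_{i\in X}(\alpha\cdot\rho_i)\,B_1(\alpha\cdot q)B_3(x_i). \tag{14}
$$

This is a sum over pairs of weights, whereas (8) is a sum over vertices. The diagonal element of the commutator (3) converts one into the other:

$$
\alpha\cdot\rho_i=\sum_j\Big(|(E_\alpha)_{ij}|^2-|(E_\alpha)_{ji}|^2\Big).
$$

Inserting this in (14) and exchanging $i$ and $j$ in the second term, we find

$$
\Gamma_i^{(2)}=\frac{g^2T^4}{6}\sum_X\nu_X\sum_{a,i,j}|t^a_{ij}|^2\,B_1(x_a)\big[B_3(x_j)-B_3(x_i)\big]. \tag{15}
$$

The Cartan generators have been included in the sum, because for them the bracket vanishes.

We now use the following identity, valid whenever $x+y+z\in\mathbb Z$:

$$
\begin{aligned}
\tfrac43B_1(z)\big[B_3(x)+B_3(y)\big]={}&B_2(x)B_2(y)-B_2(z)\big[B_2(x)+B_2(y)\big]\\
&-\tfrac12\big[B_4(x)+B_4(y)\big]+\tfrac16B_4(z).
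\end{aligned} \tag{16}
$$

It is proved in Appendix B. Quadratic relations of this type are classical, and the sum of the three cyclic permutations of (16) is the key identity of Ref. [9]. The new point is that (15) lets us apply it to each vertex separately, with no knowledge of the matrix elements.

Set $(x,y,z)=(-x_i,x_j,x_a)$. The products of $B_2$ reproduce (8). Each $B_4$ depends on a single line, so the remaining indices can be summed with (4). This gives

$$
\Gamma_i^{(2)}=\frac{g^2}2\sum_X\nu_XW_X+\Lambda, \tag{17}
$$

$$
\Lambda=-\frac{g^2}{16\pi^2}\sum_X\Big[6C_2(X)\Gamma_X^{(1)}-\frac{\nu_X}2S(X)\,\Gamma_A^{(1)}\Big]. \tag{18}
$$

In the sum of (12) and (17), every $W_X$ cancels, and $\Gamma^{(2)}=\Lambda+\mathcal R$. Since $S(A)=C_2(A)$, the gluon term of (18) has the coefficient $6C_2(A)-C_2(A)=5C_2(A)$. This completes the proof of (2).

For a product of simple and $U(1)$ factors without kinetic mixing, the same argument applies to each factor. One sums $\Lambda$ and the first term of (13) over the factors. A real chemical potential for the fermions is obtained by continuing $s_i\to\frac12-i\mu_i/2\pi T$.

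### 3.3 Checks

At $q=0$ with thermal fermions and no scalars, (2) gives

$$
\Gamma^{(2)}=\frac{g^2T^4d(A)}{144}\Big(C_2(A)+\frac54S_F\Big),
$$

where $d(A)$ is the dimension of the group. This is the known two-loop free energy. For $SU(3)$ quarks at $T\to0$ and finite density, it gives the known factor $1-6g^2C_2(X)/16\pi^2=1-2\alpha_s/\pi$.

A check at arbitrary $q$ is an $\mathcal N=1$ theory without superpotential, with periodic gauginos and a common twist within each chiral multiplet. There $\Lambda=0$. In $\mathcal R$, the structure $g^2\sum|t^a_{ij}|^2I_iI_j$ of a chiral multiplet appears with coefficients $\frac32$, $\frac12$ and $-2$, from the gauge, quartic and Yukawa terms. These cancel. What remains is $\frac12g^2|\sum_i\rho_iI_i|^2$, the square of the induced $D$-term, as supersymmetry requires.

## 4 Relation between the One- and Two-loop Potentials

### 4.1 Proof for pure gauge theories and adjoint fermions

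Without matter, (2) reduces to (1). The relation thus holds for every compact simple group, including all five exceptional ones.

Next take $n_f$ periodic adjoint Weyl fermions. Their one-loop potential is $-n_f\Gamma_A^{(1)}$, and $S_F=n_fC_2(A)$. The bracket in (2) becomes

$$
(5+n_f-6n_f)\,C_2(A)\,\Gamma_A^{(1)}=5C_2(A)\,\Gamma^{(1)} .
$$

Hence (1) holds unchanged for every $n_f\neq1$, while for $n_f=1$ both potentials vanish. In particular, the one-loop vacua of these theories [2] do not move at two loops, even when no symmetry fixes their position.

### 4.2 Proof of a criterion for thermal fermions

Consider thermal Weyl fermions in nontrivial irreducible representations $X$, and no scalars. We show that $\Gamma^{(2)}$ is a constant multiple of $\Gamma^{(1)}$ if and only if

$$
6C_2(X)=5C_2(A)+S_F\qquad\text{for every fermion multiplet }X. \tag{19}
$$

Sufficiency is immediate from (2). For necessity, suppose that $\Gamma^{(2)}=-\kappa g^2\Gamma^{(1)}/16\pi^2$. Then

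$$
\big(5C_2(A)+S_F-\kappa\big)\Gamma_A^{(1)}+\sum_{X\ne A}\big(6C_2(X)-\kappa\big)\Gamma_X^{(1)}=0 .
$$

Near $q=0$ the fermionic potentials are polynomials, whereas $\Gamma_A^{(1)}$ contains a nonzero multiple of $\sum_\alpha|\alpha\cdot q|^3$. So $\kappa=5C_2(A)+S_F$.

Now let $\chi_X$ be the character of $X$, and put

$$
\chi(q)=\sum_{X\neq A}\big(6C_2(X)-\kappa\big)(\chi_X+\bar\chi_X)=\sum_\rho c_\rho\, e^{2\pi i\rho\cdot q}.
$$

By the Fourier series of $B_4$, the remaining condition reads $\sum_{n\ge1}(-1)^n\chi(nq)/n^4=0$. Suppose that some $c_\rho$ with $\rho\neq0$ is nonzero, and choose the shortest such $\rho$. Only $n=1$ contributes to that Fourier mode, so $c_\rho=0$, a contradiction. Thus $\chi$ is constant. Irreducible characters are linearly independent, and conjugate representations have the same Casimir. Therefore $6C_2(X)=\kappa$ for each $X$, which proves (19).

The criterion always fails for fundamental quarks of $SU(N)$, in agreement with Ref. [10]. It holds in the following cases, among others:

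- $\mathcal N=1$ super Yang–Mills theory with any simple group, where $\kappa=6C_2(A)$;
- $SU(3)$ with one Dirac sextet, where $C_2(X)=\frac{10}3$ and $S_F=5$;
- $SU(4)$ with two Weyl fermions in the $\mathbf{20'}$, where $C_2(X)=6$ and $S_F=16$.

Even when (19) fails, the global minima do not move. By (2), $\Gamma^{(1)}+\Gamma^{(2)}$ is a combination of the functions $\Gamma_X^{(1)}$, with positive coefficients at weak coupling. Each of them is minimized at $q=0$. The global minima are therefore the points where all of them are minimal, as at one loop.

### 4.3 Theories with scalars

In general, $\mathcal R$ cannot be rewritten in terms of $B_4$. Take thermal boundary conditions. Near $q=0$, a scalar tadpole changes by $-\frac12T^2|\rho_i\cdot q|+O(q^2)$, and a fermion tadpole by $O(q^2)$. Hence

$$
\mathcal R(q)=\mathcal R(0)-\frac{T^2}4\sum_{i\in\Phi}m_i^2\,|\rho_i\cdot q|+O(q^2),\qquad m_i^2=\Big(\frac{\partial\mathcal R}{\partial I_i}+\frac{\partial\mathcal R}{\partial I_{\bar i}}\Big)_{q=0}.
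$$

Here $m_i^2$ is the one-loop thermal mass squared, whose gauge part is $g^2C_2(X)T^2/4$. If there are charged scalars and their $m_i^2$ are positive, $\Gamma^{(2)}$ has a cusp at the origin. The periodic $B_4$ is twice differentiable, so no combination of one-loop potentials can reproduce it.

### 4.4 Proof for extended supersymmetry

For one important class of theories, the remainder can be removed by a different gauge-invariant order parameter. Consider Yang–Mills theory with minimally coupled thermal fermions, reduced from $4+n_s$ dimensions to four. It has $n_s$ periodic adjoint scalars.

By (9), the first term of (13) is $-\frac34n_sg^2W_A$. The commutator potential gives $-\frac14n_s(n_s-1)g^2W_A$. In the fermion exchange diagram, each extra gamma matrix gives a factor $-1$, while the sum over the four ordinary ones gives $-2$. Each scalar therefore contributes half of (10). Adding these terms and using (17),

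$$
\mathcal R=-\frac{n_s}2\cdot\frac{g^2}2\sum_X\nu_XW_X=-\frac{n_s}2\big(\Gamma_i^{(2)}-\Lambda\big). \tag{20}
$$

Now replace $A_0$ in the Wilson line by $A_0+\zeta\,\hat e\cdot\Phi$, with $\zeta$ real. This is a unitary version of the scalar-coupled loops of Ref. [15]. We constrain $\theta$ averaged over space and over unit vectors $\hat e$. The average removes terms odd in $\Phi$.

The scalar $\hat e\cdot\Phi$ has the same propagator as $A_0$, so the shift (6) is multiplied by $1+\zeta^2$. The two-loop potential becomes $\Lambda+\mathcal R+\zeta^2\Gamma_i^{(2)}$. For $\zeta^2=n_s/2$, Eq. (20) reduces it to $(1+n_s/2)\Lambda$.

Pure super Yang–Mills theories have $n_s=0,2,6$, so that $1+n_s/2=\mathcal N$. All their fields are adjoint, and $\sum_X\nu_X=0$. For every simple group we obtain

$$
\frac{\Gamma^{(2)}}{\Gamma^{(1)}}=-\frac{6\,\mathcal N g^2C_2(A)}{16\pi^2},\qquad \mathcal N=1,2,4,\qquad \zeta^2=\mathcal N-1. \tag{21}
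$$

At any stationary point of $\Gamma^{(1)}$ the insertion vanishes, and (21) holds for the ordinary loop too. At $q=0$ and $\mathcal N=4$ it reproduces the known factor $1-3g^2N/2\pi^2$ for $SU(N)$ [16].

## 5 Corrections beyond Two Loops

In this section the group is simple, and the matter consists of any anomaly-free set of fermions. We assume that $\alpha\cdot q$ and the $x_i$ of all charged fermions stay a finite distance from the integers. Define the matrices

$$
M_X^2=\nu_Xg^2T^2\sum_{i\in X}\rho_i\otimes\rho_i\,B_2(x_i),\qquad M^2=\sum_XM_X^2=\frac{g^2}{4\pi^2T^2}\frac{\partial^2\Gamma^{(1)}}{\partial q\,\partial q}. \tag{22}
$$

We also assume that $M^2$ is positive definite, so that the constant background is locally stable. Beyond order $g^2$ the potential depends on which function of the loop is constrained [14]. We continue to fix the average of $\theta$.

All charged modes then have masses of order $T$. Following the effective field theory method of Ref. [17], we integrate them out. This leaves a three-dimensional action for $\theta(\vec x)$,

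$$
S_3=\frac1T\int d^3x\,\Big[\frac{2\pi^2T^2}{g^2}Z_{de}(\theta)\,\nabla\theta_d\cdot\nabla\theta_e+\Gamma_h(\theta)+\dots\Big]. \tag{23}
$$

The hard potential $\Gamma_h=\Gamma^{(1)}+\Gamma^{(2)}+O(g^4)$ is a series in $g^2$. Odd powers and logarithms of $g$ arise only from loops of the light fields.

### 5.1 The gradient term

We need $Z$ at one loop. For straight paths in $SU(N)$ it was computed in Ref. [5]. In background Feynman gauge, the gluons and ghosts contribute

$$
\tfrac12{\rm Tr}\ln(-D^2\delta_{\mu\nu}+2igF_{\mu\nu})-{\rm Tr}\ln(-D^2).
$$

A Weyl fermion contributes $-\frac14{\rm Tr}\ln(-D^2+\frac g2\sigma_{\mu\nu}F_{\mu\nu})$, with a four-component trace.

On a mode of frequency $p_0(\vec x)$, we have $-D^2=-\nabla^2+p_0^2$. Put $\mathcal E=\nabla p_0$ and work in $d=3-2\epsilon$ spatial dimensions. The two-derivative term of $\frac12{\rm Tr}\ln(-D^2)$ is

$$
\frac1{12}(\nabla p_0^2)^2\int_p\frac1{P^6}=\frac{1+2\epsilon}{12}\,\mathcal E^2\int_p\frac1{P^4}.
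$$

At second order, the spin couplings add $-2\mathcal E^2\int_pP^{-4}$ for a gluon and $+\frac12\mathcal E^2\int_pP^{-4}$ for a Weyl fermion. The total coefficients of $\mathcal E^2\int_pP^{-4}$ are, through order $\epsilon$,

$$
(2-2\epsilon)\frac{1+2\epsilon}{12}-2=-\frac{11-\epsilon}6,\qquad -2\,\frac{1+2\epsilon}{12}+\frac12=\frac{1-\epsilon}3 .
$$

We sum over frequencies with (32). The poles are removed by the $\overline{\rm MS}$ renormalization of the coupling.

It remains to pass from the background $q_0$ to $\theta=q_0+\delta(q_0)$. Since $\sum_\alpha\alpha\otimes\alpha=C_2(A)\mathbf 1$, Eq. (6) gives $\partial\delta/\partial q=g^2C_2(A)\mathbf 1/8\pi^2$. The classical gradient term then adds $-g^2C_2(A)/4\pi^2$ to $Z$. Gradient corrections to $\delta$ affect only four-derivative terms and the $O(g^4)$ part of $Z$. Altogether,

$$
Z=1-\frac{g^2}{16\pi^2}K, \tag{24}
$$

$$
K=\frac{11}3\sum_\alpha\alpha\otimes\alpha\,\big[\mathcal L(\alpha\cdot q)+1\big]-\frac23\sum_{i\in\text{fermions}}\rho_i\otimes\rho_i\,\big[\mathcal L(x_i)-1\big]. \tag{25}
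$$

The function $\mathcal L$ is periodic, and $\mathcal L(x)=2\ln(\bar\mu/4\pi T)-\psi(x)-\psi(1-x)$ for $0<x<1$, with $\psi$ the digamma function.

### 5.2 The soft contributions

The canonical field is $\varphi=2\pi\sqrt T(\theta-q)/g$, and its mass is of order $gT$. A vertex with $k$ light legs generated by $l\ge1$ hard loops carries $g^{k+2l-2}$. Each gradient costs a further factor of $g$. It follows that:

- one-loop graphs of $\varphi$ start at $g^3$, two-loop graphs at $g^6$, and three-loop graphs at $g^9$;
- four-derivative terms first contribute at $g^7$;
- the other light fields are the Cartan photons and any neutral periodic fermions. Their masses are at most of order $g^2T$, so their one-loop graphs are $O(g^6)$ and contain no logarithm. Two-loop graphs involving them are $O(g^8)$.

The terms of order $g^3$ and $g^5$ therefore come entirely from the determinant of $\varphi$. This equals $-\frac T{12\pi}{\rm tr}\,(\widetilde M^2)^{3/2}$, where $\widetilde M^2$ is the mass matrix of (23). By (2) and (24),

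$$
\widetilde M^2=M^2+\frac{g^2}{16\pi^2}\Big[\tfrac12\{K,M^2\}-\big(5C_2(A)+S_F\big)M_A^2-6\sum_{X\ne A}C_2(X)M_X^2\Big]. \tag{26}
$$

Let $M$ be the positive square root of $M^2$. Expanding the trace gives

$$
\Gamma_{g^3}=-\frac T{12\pi}\,{\rm tr}\,M^3, \tag{27}
$$

$$
\Gamma_{g^5}=-\frac{g^2T}{128\pi^3}\,{\rm tr}\Big\{M\Big[KM^2-\big(5C_2(A)+S_F\big)M_A^2-6\sum_{X\ne A}C_2(X)M_X^2\Big]\Big\}. \tag{28}
$$

At order $g^6$, the figure-eight graph contains no logarithm. The sunset graph contributes $-\frac T{12}\sum h_{def}^2$ times the standard three-dimensional integral [18]

$$
\frac1{16\pi^2}\Big[\frac1{4\epsilon}+\ln\frac{\bar\mu}{m_d+m_e+m_f}+\frac12\Big].
$$

Here $m_d$ are the eigenvalues of $M$. The cubic coupling follows from the third derivative of (5):

$$
h_{def}=\frac{g^3T^{3/2}}\pi J_{def},\qquad J=\sum_X\nu_X\sum_{i\in X}\rho_i\otimes\rho_i\otimes\rho_i\,B_1(x_i).
$$

Hard contributions contain no $\ln g$, and $m_d\propto g$. Hence

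$$
\Gamma_{g^6\ln g}=-\frac{g^6T^4}{192\pi^4}\,\ln\frac1g\;\sum_{d,e,f}J_{def}^2 . \tag{29}
$$

For pure $SU(2)$, with $x=\alpha\cdot q$ and $B_2(x)>0$, the three terms add up to

$$
-\frac{2g^3T^4}{3\pi}B_2(x)^{3/2}\Big[1+\frac{g^2}{16\pi^2}\big(11\mathcal L(x)-4\big)\Big]-\frac{g^6T^4}{12\pi^4}B_1(x)^2\ln\frac1g .
$$

The $g^3$ term is not a polynomial, so the proportionality (1) does not extend beyond two loops.

### 5.3 Checks

First, $\partial K/\partial\ln\bar\mu=2\beta_0\mathbf 1$, with $\beta_0=\frac{11}3C_2(A)-\frac23S_F$. The scale dependence of (28) thus cancels that of $g^3$ in (27).

Second, the $Z(N)$ interface tension of pure $SU(N)$ is proportional to $\int_0^1dx\,\sqrt{Z\,[\Gamma(x)-\Gamma(0)]}$ along the straight path. We use (1), (25) and $\int_0^1x(1-x)\psi(x)\,dx=-2\ln A_G$, where $A_G$ is Glaisher's constant. At $\bar\mu=4\pi T$, the relative correction is $-g^2N/16\pi^2$ times

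$$
\tfrac{13}3+44\ln A_G=15.2785\ldots,
$$

in agreement with Ref. [5].

Third, take thermal fermions in one representation $X$. Let $q\to0$ in (26), dropping the pole of $\mathcal L$ that comes from the static gluon. With $L=\ln(\bar\mu e^{\gamma_E}/4\pi T)$, the fermion-dependent terms of order $g^4$ are

$$
\frac{g^4T^2}{16\pi^2}\Big[C_2(A)S_F\Big(\frac{7L}9+\frac12-\frac89\ln2\Big)+S_F^2\Big(\frac19-\frac{2L}9-\frac49\ln2\Big)-C_2(X)S_F\Big].
$$

These are the quark terms of the two-loop electric mass parameter of hot QCD [17]. The comparison tests the fermionic coefficients of (2) and (25) together.

## 6 Conclusions and Outlook

We have determined the two-loop constrained potential of every massless renormalizable gauge theory in four dimensions. The commutator $[E_\alpha,E_{-\alpha}]=\alpha\cdot H$ turns the insertion diagram into a sum over vertices. At each vertex, one Bernoulli identity cancels the products of tadpoles. This explains why relation (1) does not depend on the type of the group. It also extends the relation to periodic adjoint fermions and to super Yang–Mills theories, and gives the exact criterion (19) for thermal fermions. For theories without scalars, we have used the result to obtain the terms of order $g^3$, $g^5$ and $g^6\ln g$ at generic holonomy.

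Several questions are not addressed here. The three-loop term of order $g^4$ is needed to complete the expansion through $g^6\ln g$. The formulas of Sec. 5 do not apply within a distance of order $g$ from a wall, where more modes become light. Fermion masses generate further two-loop structures [10], which (2) does not cover.

## Appendix A: Bernoulli Polynomials

For $0<x<1$ and $u=x-\frac12$,

$$
B_1=u,\qquad B_2=u^2-\frac1{12},\qquad B_3=u^3-\frac u4,\qquad B_4=u^4-\frac{u^2}2+\frac7{240}. \tag{30}
$$

They are extended with period 1, and $B_k(-x)=(-1)^kB_k(x)$. We keep the constant term of $B_4$, so that

$$
B_4(x)=x^2(1-x)^2-\frac1{30}=-\frac3{\pi^4}\sum_{n\ge1}\frac{\cos2\pi nx}{n^4}.
$$

Let $p_0=2\pi T(n+x)$. We have $\int_pP^{-2}=-|p_0|/4\pi$ in three dimensions, and $\zeta(1-k,x)=-B_k(x)/k$ for the Hurwitz zeta function. It follows that

$$
T\sum_n\int_p\frac1{P^2}=\frac{T^2}2B_2(x),\qquad T\sum_n\int_p\frac1{p_0P^2}=\frac T{2\pi}B_1(x). \tag{31}
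$$

Similarly, $\zeta(1+2\epsilon,x)=1/2\epsilon-\psi(x)+O(\epsilon)$ gives

$$
T\sum_n\int_p\frac1{P^4}=\frac1{16\pi^2}\Big[\frac1\epsilon+\mathcal L(x)\Big]+O(\epsilon). \tag{32}
$$

## Appendix B: Proof of Equation (16)

Both sides of (16) are continuous. The only discontinuous function is $B_1(z)$ at integer $z$, and there the factor $B_3(x)+B_3(y)$ vanishes. By periodicity, it is therefore enough to take $0<x,y,z<1$.

Then $x+y+z$ is 1 or 2. Replacing each variable by one minus itself exchanges the two cases and leaves every term unchanged. We may thus assume $x+y=1-z$. With $p=xy$,

$$
\begin{aligned}
B_2(x)+B_2(y)&=-2p+B_2(z)+\tfrac16,\\
B_2(x)B_2(y)&=p^2+\big(z-\tfrac13\big)p+\tfrac16B_2(z),\\
B_3(x)+B_3(y)&=3zp-B_3(z),\\
B_4(x)+B_4(y)&=2p^2+2z(1-2z)p+B_4(z)-\tfrac1{30}.
\end{aligned}
$$

We substitute these into (16) and compare powers of $p$. The terms in $p^2$ cancel on the right side. The terms linear in $p$ require

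$$
4zB_1(z)=z-\tfrac13+2B_2(z)-z(1-2z),
$$

and both sides equal $4z^2-2z$. The terms without $p$ require

$$
\tfrac43B_1(z)B_3(z)-B_2(z)^2=\tfrac13B_4(z)-\tfrac1{60}.
$$

By (30), both sides equal $\frac13u^4-\frac16u^2-\frac1{144}$ with $u=z-\frac12$. This proves (16).
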